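\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Cyl}{Cyl}
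\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cl}{cl}

\title{An exact criterion for orientability in DT theory\\ on quasi-projective Calabi--Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a quasi-projective Calabi--Yau 4-fold and $\cM_X$ its moduli stack of compactly supported perfect complexes. By work of Joyce--Upmeier, Bojko and Karpov, $\cM_X$ is orientable when $\int_X\bar v\cup\Sq^2\bar v=0$ for every $v\in H^3_{\cs}(X,\Z)$. We prove that $\cM_X$ is orientable if and only if this equation holds for the classes swept out by loops of proper surfaces, and if and only if the Hilbert scheme of proper surfaces is orientable. We describe these classes in terms of algebraic cycles. For projective $X$, they form a subgroup of finite index in the classes of coniveau one. Finally, we construct a differentiably trivial family of quasi-projective Calabi--Yau 4-folds in which every fibre violates the earlier condition and exactly one fibre has non-orientable moduli stack. Thus no topological or Hodge-theoretic condition can characterize orientability.
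\end{abstract}

\section{Introduction}

\subsection{Background and results}

A Calabi--Yau 4-fold in this paper is a smooth connected quasi-projective complex variety $X$ of dimension $4$ with a nowhere vanishing algebraic $4$-form $\Omega$. Let $\cM_X$ be the stack of perfect complexes on $X$ with proper support. Serre duality puts a quadratic form on the line $\det R\mathrm{Hom}(E,E)$, and the vectors of square one form a $\Z_2$-bundle $O^\omega\to\cM_X$. An orientation is a section of this bundle. The virtual classes of Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT} are defined only after an orientation has been chosen.

Cao--Gross--Joyce \cite{CGJ} reduced the existence of orientations on projective $X$ to gauge theory. Joyce--Upmeier \cite{JU} corrected the gauge-theoretic step, which requires a hypothesis. For $v\in H^3_{\cs}(X,\Z)$ with reduction $\bar v$ modulo $2$, put
\[
q(v)=\int_X\bar v\cup\Sq^2\bar v\in\Z_2\,.
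\]

\begin{assumption}\label{ass}
$q(v)=0$ for all $v\in H^3_{\cs}(X,\Z)$.
\end{assumption}

Under this assumption, $\cM_X$ is orientable by \cite{JU} in the projective case and by Bojko \cite[Theorem 1.4]{Boj} in the quasi-projective case. Karpov \cite{Kar} proved the same by a different method, which also covers analytic 4-folds. He showed moreover that Pandharipande--Thomas pairs are orientable on every $X$, and he constructed a non-compact $X$ for which $\cM_X$ is not orientable. Some hypothesis is therefore needed.

We determine the exact hypothesis. The proofs just mentioned pull an orientation back from a classifying space of topological K-theory, so they have to control all loops in that space. Only the loops coming from algebraic families matter, and we show that it is enough to look at families of surfaces.

\begin{definition}\label{def:cyl}
Let $\Hilb_{\le2}(X)$ be the Hilbert scheme of proper subschemes of $X$ of dimension at most $2$. Along a loop in $\Hilb_{\le2}(X)$, the two-dimensional components, counted with multiplicity, sweep out a $5$-cycle in $X$. We write $\Cyl(X)$ for the image of the resulting cylinder homomorphism
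\[
H_1\big(\Hilb_{\le2}(X),\Z\big)\longrightarrow H_5(X,\Z)\cong H^3_{\cs}(X,\Z)\,.
\]
Formally, this map is the slant product with $-c_2$ of the structure sheaf of the universal subscheme; see Lemma \ref{lem:slant}.
\end{definition}

\subsection{Content of sections and main theorems}

The orientation bundle on a Hilbert scheme, or on a moduli space of pairs $\cO_X\to F$, is defined by the trace-free part of $R\mathrm{Hom}$. As in \cite{Boj}, we denote it by $O^0$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every Calabi--Yau 4-fold $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The bundle $O^\omega\to\cM_X$ is trivializable.
\item It is trivializable over at least one connected component of $\cM_X$.
\item The bundle $O^0\to\Hilb_{\le2}(X)$ is trivializable.
\item $q(v)=0$ for all $v\in\Cyl(X)$.
\end{enumerate}
When these hold, $O^0$ is trivializable for every family of pairs $\cO_X\to F$ in which $F$ has rank zero and proper support.
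\end{theorem}

This contains the orientability statements of \cite[Theorems 1.4 and 1.5]{Boj}.

In \S\ref{sec:loops} we compute the monodromy of $O^\omega$ along a single loop. That $q$ is the obstruction was found in \cite{JU}, and extended to compact supports in \cite{Boj,Kar}. We include a direct proof, since we need the formula for individual algebraic loops when Assumption \ref{ass} fails.

The new work begins in \S\ref{sec:surfaces}, where we decide which loops of $2$-cycles lift to the Hilbert scheme. A loop $\tau$ of proper $2$-cycles, called a closed chain below, sweeps out a class $[\tau]\in H^3_{\cs}(X,\Z)$. These classes form a subgroup $L(X)$. We attach to $\tau$ a $2$-torsion element $d(\tau)$ of the group $A_1(X)$ of proper $1$-cycles modulo algebraic equivalence.

\begin{theorem}\label{thm:cycles}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cyl(X)=\{[\tau]: d(\tau)=0\}$. In particular, $2L(X)\subset\Cyl(X)\subset L(X)$, and $\Cyl(X)=L(X)$ if $A_1(X)$ has no $2$-torsion.
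\item $\Cyl(X)$ contains $f_*H^1(V,\Z)$ for every morphism $f:V\to X$ from a smooth projective 3-fold.
\item If $X$ is projective, then $L(X)$ is the group $N^1H^3(X,\Z)$ of classes supported on a divisor.
\end{enumerate}
\end{theorem}

The main content is (i). Parts (ii) and (iii) are versions of known comparisons between cylinder maps, Lawson homology and coniveau; see Walker \cite{Wal}, Voisin \cite{Voi} and Tian \cite{Tian}.

In \S\ref{sec:proof} we replace an arbitrary loop of perfect complexes by a loop of surfaces with the same monodromy. This proves Theorem \ref{thm:main}, and we deduce the following.

\begin{corollary}\label{cor}
The stack $\cM_X$ is orientable in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is projective and $q$ vanishes on $N^1H^3(X,\Z)$. For projective $X$ without $2$-torsion in $A_1(X)$, this vanishing is also necessary.
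\item The image of $H^3_{\cs}(X,\Q)\to H^3(X,\Q)$ has no non-zero Hodge substructure of type $\{(2,1),(1,2)\}$. This holds, for example, if $b_3(X)=0$.
\item All but finitely many proper irreducible surfaces in $X$ lie in one smooth proper divisor, which may be disconnected or empty.
\end{enumerate}
\end{corollary}

Finally, \S\ref{sec:family} shows that condition (iv) is strictly weaker than Assumption \ref{ass}, and that it cannot be replaced by any condition on the topology or the Hodge structure of $X$.

\begin{theorem}\label{thm:family}
There is a smooth family $(X_s)_{s\in\A^1}$ of Calabi--Yau 4-folds with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is trivial as a family of smooth manifolds, and the mixed Hodge structure on $H^*(X_s,\Z)$ is constant.
\item Every $X_s$ violates Assumption \ref{ass}.
\item $\cM_{X_s}$ is orientable if and only if $s\neq0$.
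\end{enumerate}
\end{theorem}

The fibre $X_0$ is made from the same ingredients as Karpov's non-orientable example \cite[\S1.2.4]{Kar}: the symmetric square of $\C/\Z[i]$, a projective bundle over it and a singular compact divisor. What we add is the deformation and the orientability of its other fibres.

\begin{remark}
The $X_s$ are not compact. We do not decide whether orientability can jump in a projective family.
\end{remark}

\section*{Notation}
We fix a smooth projective compactification $Y$ of $X$, with $Y=X$ if $X$ is projective. We identify $H^k_{\cs}(X)=H^k(Y,Y\setminus X)$ with $H_{8-k}(X)$. Coefficients are integral unless indicated.

A \emph{family} over a finite type scheme $B$ is a perfect complex on $X\times B$ with support proper over $B$. We extend it by zero to $Y\times B$.

A \emph{curve with a path} $(C,\gamma)$ is a smooth connected affine curve with a semialgebraic path from a point $a$ to a point $b\ne a$. The endpoints of $\gamma_j$ are called $a_j,b_j$.

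\section{Orientation bundles along loops}\label{sec:loops}

\subsection{The function $q$}

\begin{lemma}\label{lem:q}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $q$ is additive.
\item If $\Sq^2\bar v$ lifts to $H^5_{\cs}(X,\Z)$ and $v$ maps to zero in $H^3(X,\Q)$, then $q(v)=0$.
\item If $v$ comes from $H_5(D)$ for a smooth proper divisor $D\subset X$, then $q(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $X$ is spin, $\Sq^2$ vanishes on $H^6_{\cs}(X,\Z_2)$. Since $\Sq^1$ kills integral classes, the Cartan formula gives $\bar v\Sq^2\bar v'+\bar v'\Sq^2\bar v=\Sq^2(\bar v\bar v')=0$.

(ii) If $w$ is a lift, then $q(v)$ is the parity of the integer $\int_Xvw=0$.

(iii) Write $v=i_*a$ with $i:D\to X$ the inclusion and $a\in H^1(D)$. Then $\Sq^2\bar v$ is the reduction of $i_*(a[D])$, so $q(v)\equiv\int_Da^2[D]^2=0$.
\end{proof}

\subsection{Polygons}

The stack $\cM_X$ is open in $\cM_Y$, so it is locally of finite type \cite{TV}. We ignore its derived structure, which does not affect $\Z_2$-bundles.

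\begin{definition}
Let $M$ be $\cM_X$ or a scheme locally of finite type. An \emph{edge} in $M$ is a curve with a path together with a morphism from the curve to $M$. A \emph{polygon} is a cyclically ordered finite list of edges $(f_j:C_j\to M,\gamma_j)$ with identifications $f_j(b_j)\cong f_{j+1}(a_{j+1})$.
\end{definition}

Gluing each $b_j$ to $a_{j+1}$ produces an affine nodal curve $B$, a loop $\gamma$ in $B$ and a morphism $B\to M$. For $M=\cM_X$ this is Milnor patching for perfect complexes \cite[\S16.2]{Lur}.

\begin{lemma}\label{lem:polygon}
Every path in a scheme locally of finite type is homotopic, with fixed endpoints, to a concatenation of edges. A $\Z_2$-bundle on $\cM_X$ is trivializable if its monodromy around every polygon is trivial.
\end{lemma}

\begin{proof}
After subdividing, we may assume that the path lies in an affine scheme. By triangulation we may assume that it is semialgebraic. Its complex coordinates are then piecewise algebraic functions of one parameter, so it lies on a complex algebraic curve. After a further subdivision it lifts to the normalization of that curve.

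For the second statement, call two $\C$-points of $\cM_X$ equivalent if they are joined by edges and isomorphisms. Choose an element of the fibre over one point of each class, and transport it to the other points. By hypothesis the result is well defined. For any finite type $B\to\cM_X$, the chosen elements are preserved by transport along all paths in $B$, by the first statement. They therefore form a continuous, hence algebraic, section over $B$. These sections are compatible with pullback.
\end{proof}

\subsection{The monodromy formula}

Let $E$ be a family over a quasi-projective scheme $B$. Let $E_1,E_2$ be its two pullbacks to $X\times B\times B$, let $p$ be the projection to $B\times B$, and let $\sigma$ exchange the two copies of $B$. Serre duality gives an isomorphism
\[
\varphi:\Sigma\otimes\sigma^*\Sigma\xrightarrow{\ \sim\ }\cO_{B\times B}\,,\qquad \Sigma=\det Rp_*\RHom(E_1,E_2)\,.
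\]
The pullback of $O^\omega$ to $B$ consists of the vectors of square one for the restriction of $\varphi$ to the diagonal. Changing $\varphi$ by a locally constant sign does not change the isomorphism class of this bundle.

A loop $\gamma:S^1\to B$ gives a class $\gamma^*E\in K^0_{\cs}(X\times S^1)$. Let $E_0$ be the complex at the base point and $\theta$ the generator of $H^1(S^1)$. Define $v(E,\gamma)\in H^3_{\cs}(X)$ by
\[
c_2(\gamma^*E)=c_2(E_0)+\theta\, v(E,\gamma)\,.
\]

\begin{proposition}\label{prop:monodromy}
Put $v=v(E,\gamma)$. Then $\Sq^2\bar v$ lifts to $H^5_{\cs}(X,\Z)$, and the monodromy of $O^\omega$ along $\gamma$ is $(-1)^{q(v)}$. The monodromy is unchanged when a constant complex is added to $E$.
\end{proposition}

\begin{proof}
1. \emph{The monodromy is $(-1)^{\deg\Sigma}$, with the degree taken on the torus $\gamma\times\gamma$.} This is the classical parity relation for Real line bundles on a surface, and we recall the argument.

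At a point $(b,b')$, the map $\varphi$ is up to sign the alternating product of the determinants of the Serre pairings between $\mathrm{Ext}^i(E_b,E_{b'})$ and $\mathrm{Ext}^{4-i}(E_{b'},E_b)$. The trace is graded symmetric, so $\sigma^*\varphi=\pm\varphi$ at every point. The sign is continuous and equals $+$ on the diagonal, so it is $+$ on the whole torus.

Choose a section $e$ of $\Sigma$ on the torus with finitely many zeros, each of index $\pm1$, whose zero set is disjoint from its image under $\sigma$. The function $h=\varphi(e\otimes\sigma^*e)$ is $\sigma$-invariant. It descends to the M\"obius band $(S^1\times S^1)/\sigma$, whose boundary is the diagonal. There it has one zero for each zero of $e$, with winding number $\pm1$. In the complement of these zeros, the boundary is homologous modulo $2$ to the sum of small circles around them. Hence the winding number of $h$ along the diagonal has the parity of $\deg\Sigma$. The orientations are the vectors $h^{-1/2}e$, which proves the claim.

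2. Let $K\subset K^0_{\cs}(X\times S^1)$ be the kernel of restriction to the base point. For $\xi,\eta\in K$ put
\[
\chi(\xi,\eta)=\int_{Y\times S^1\times S^1}\ch(\xi_1^\vee)\ch(\eta_2)\td(Y)\,,
\]
where the subscript indicates the circle used. This is an integer by the index theorem. Now take $\xi=\gamma^*E-E_0$. Riemann--Roch in families, in its form for a possibly singular base \cite[Part II]{FM}, gives $\deg\Sigma=\chi(\xi,\xi)$. Indeed, each term involving $E_0$ is constant along one circle and integrates to zero. This proves the last assertion of the proposition.

Write $c_k(\xi)=\theta x_{2k-1}(\xi)$. Since $\theta^2=0$, the $x_i$ are additive on $K$, and
\[
\ch(\xi)=\theta\big(x_1-x_3+\tfrac12x_5-\tfrac16x_7\big)\,.
\]
With $x_i=x_i(\xi)$ and $y_i=x_i(\eta)$, and using $c_1(X)=0$, we obtain
\begin{equation}\label{eq:chi}
\pm\chi(\xi,\eta)=\int_X\frac{x_3y_5+y_3x_5}{2}-\frac{x_1y_7+y_1x_7}{6}-\frac{c_2(X)(x_1y_3+y_1x_3)}{12}
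\end{equation}
with a universal sign. In particular $\chi$ is symmetric.

3. Put $x=x_1(\xi)$ and $l=c_1(E_0)$. Let $H$ be the line bundle on $Y\times S^1$, trivialized over $(Y\setminus X)\times S^1$, with $c_1(H)=\theta x$. Put $\xi'=\det(E_0)\cdot(H-1)\in K$. Then $\ch(\xi')=\theta xe^l$, so $\chi(\xi',\xi')=0$. Also $c(\xi')=(1+l+\theta x)/(1+l)$, so $x_1(\xi')=x$ and $x_3(\xi')=-xl$.

Thus $\eta=\xi-\xi'$ has $x_1(\eta)=0$ and $x_3(\eta)=x_3(\xi)+xl$. The latter equals $v$ by the Whitney formula. As $\chi$ is integral and symmetric, \eqref{eq:chi} gives
\[
\chi(\xi,\xi)\equiv\chi(\eta,\eta)\equiv\int_Xv\,x_5(\eta)\pmod 2\,.
\]
Finally, the Wu formula $\Sq^2c_2=c_3+c_1c_2$ shows that $x_5(\eta)$ lifts $\Sq^2\bar v$.
\end{proof}

\subsection{Pairs}

A family $P$ with an isomorphism $P\cong P^\vee$ determines, by Serre duality, a quadratic form on the determinant of its cohomology, and hence a $\Z_2$-bundle on the base. Let $F$ be a family of rank zero over $B$, and let $I$ be the fibre of a morphism $s:\cO_{X\times B}\to F$. The trace-free part $\RHom(I,I)_0$ is supported on the support of $F$ and is self-dual under the trace form. The associated $\Z_2$-bundle is $O^0$.

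\begin{lemma}\label{lem:pairs}
The bundle $O^0$ is isomorphic to the pullback of $O^\omega$ by $F:B\to\cM_X$.
\end{lemma}

\begin{proof}
Every $\Z_2$-bundle on $B\times\A^1$ is pulled back from $B$. Scaling $s$, we may therefore assume $s=0$. Then $\RHom(I,I)_0$ is the orthogonal sum of two complexes. The first is $F[-1]\oplus F^\vee[1]$ with a hyperbolic form, and its $\Z_2$-bundle is trivial. The second is $\RHom(F,F)$ with the form
\[
(f,g)\longmapsto\mu\operatorname{tr}(f)\operatorname{tr}(g)-\operatorname{tr}(fg)
\]
at $\mu=1$. Since $F$ has rank zero, the endomorphism $f\mapsto\operatorname{tr}(f)\,\mathrm{id}$ has square zero. So this form is non-degenerate for all $\mu\in\A^1$. At $\mu=0$ it defines the pullback of $O^\omega$.
\end{proof}

\section{Loops of surfaces}\label{sec:surfaces}

\subsection{Chains and their defect}

Let $C$ be a smooth connected curve. Write $G_k(C)$ for the Grothendieck group of coherent sheaves on $X\times C$ whose support is proper over $C$ with fibres of dimension at most $k$. Write $\cZ_k(C)$ for the free abelian group on the $(k+1)$-dimensional subvarieties of $X\times C$ which are proper and dominant over $C$. Similarly, $G_k$ is the Grothendieck group of sheaves on $X$ with proper support of dimension at most $k$, and $\cZ_k$ is the group of proper $k$-cycles.

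Taking generic lengths defines surjections $z:G_k(C)\to\cZ_k(C)$ and $z:G_k\to\cZ_k$. They commute with derived restriction $\beta\mapsto\beta_p$ to points $p\in C$. We call a class or a cycle \emph{constant} if it is pulled back from $X$.

The group $G_k(C)$ is generated by the classes $[\cO_W]$ of subvarieties. If $W$ lies in a fibre, then $[\cO_W]_p=0$ for all $p$. Consequently,
\begin{equation}\label{eq:lower}
z(\beta)=0\ \Longrightarrow\ \text{there is }\beta'\in G_{k-1}(C)\text{ such that }\beta'_p\text{ maps to }\beta_p\text{ for all }p\,.
\end{equation}

\begin{definition}
A \emph{$k$-chain} $\tau$ is a finite list of triples $(C_j,\beta_j,\gamma_j)$, where $(C_j,\gamma_j)$ is a curve with a path and $\beta_j\in G_k(C_j)$. Its boundary is
\[
\partial\tau=\sum_j(\beta_{j,b_j}-\beta_{j,a_j})\in G_k\,.
\]
The chain is \emph{rational} if all $C_j$ are rational. A $2$-chain is \emph{closed} if $z(\partial\tau)=0$. We let $A_1(X)$ be the quotient of $\cZ_1$ by the subgroup of all $z(\partial\rho)$, where $\rho$ is a $1$-chain.
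\end{definition}

For projective $X$, this is the usual group of $1$-cycles modulo algebraic equivalence.

\begin{lemma}\label{lem:kernel}
Every element of $\ker(G_{k-1}\to G_k)$ is the boundary of a rational $(k-1)$-chain. Moreover, $\ker(G_2\to G_4)=\ker(G_2\to G_3)$.
\end{lemma}

\begin{proof}
Localization and d\'evissage \cite[\S5, \S7]{Qui} give an exact sequence
\[
\bigoplus_W\C(W)^*\longrightarrow G_{k-1}\longrightarrow G_k\,,
\]
where $W$ runs over the proper $k$-dimensional subvarieties. Given $f\in\C(W)^*$, choose a non-zero coherent ideal $\mathfrak a\subset\cO_W$ with $f\mathfrak a\subset\cO_W$. Up to sign, $f$ maps to $[\cO_W/f\mathfrak a]-[\cO_W/\mathfrak a]$.

Let $C\subset\A^1$ be the open set of those $t$ for which $1-t+tf$ is non-zero in $\C(W)$. Over $C$, multiplication by $1-t+tf$ is a fibrewise injective map $\mathfrak a[t]\to\cO_W[t]$. Its cokernel is flat over $C$ with fibres of dimension less than $k$. Together with a path from $0$ to $1$, it is the required chain.

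If $X$ is not proper, then $G_3=G_4$. If $X$ is proper, an element of $\ker(G_2\to G_4)$ maps in $G_3$ to the image of some $f\in\C(X)^*$ with $\operatorname{div}f=0$. Then $f$ is constant, so this image is zero.
\end{proof}

If $\tau$ is a closed $2$-chain, then $\partial\tau$ is the image of some $\delta\in G_1$. By Lemma \ref{lem:kernel}, the class
\[
d(\tau)=z(\delta)\in A_1(X)
\]
is independent of $\delta$. We call it the \emph{defect} of $\tau$. It is additive under concatenation of lists.

\begin{lemma}\label{lem:defect}
The defect depends only on the triples $(C_j,z(\beta_j),\gamma_j)$. It is unchanged by adding constant cycles to the $z(\beta_j)$, and by appending triples with constant cycle. Moreover, $2d(\tau)=0$.
\end{lemma}

\begin{proof}
Constant classes do not contribute to $\partial\tau$. By \eqref{eq:lower}, changing $\beta_j$ by a class with zero cycle changes $\delta$ by the boundary of a $1$-chain. This proves the first two statements.

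The derived dual acts on $G_k(C)$ and $G_k$, commutes with restriction, and multiplies $z$ by $(-1)^{4-k}$. Taking $k=2$, we see that $\tau^\vee$ has the same cycles as $\tau$, so $d(\tau^\vee)=d(\tau)$. Taking $k=1$, we see that $d(\tau^\vee)=z(\delta^\vee)=-d(\tau)$.
\end{proof}

\subsection{The class swept out by a chain}

Let $(C,\gamma)$ be a curve with a path, let $Z\in\cZ_2(C)$, and let $Z_\gamma\subset X\times[0,1]$ be the preimage of the support $|Z|$. Pull back the cycle class $\cl(Z)\in H^4_{|Z|}(X\times C)$ along $\gamma$. By duality we obtain a $5$-dimensional homology class of the compact set $Z_\gamma$ relative to its two end fibres. Its boundary is $Z_b-Z_a$.

Now let $\tau$ be a closed $2$-chain. Choose a proper algebraic subset $S\subset X$ of dimension at most $2$ containing all the end fibres of the $|z(\beta_j)|$. The images of the above classes add up to an element of $H_5(X,S)$ with zero boundary in $H_4(S)$. Since $H_5(S)=0$, it comes from a unique class
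\[
[\tau]\in H_5(X)=H^3_{\cs}(X)\,.
\]
This class is independent of $S$ and additive in $\tau$, and constant cycles do not contribute to it. If a closed algebraic subset $T\subset X$ contains the images of all the $|z(\beta_j)|$, then $[\tau]$ comes from $H_5(T)$. We let $L(X)$ be the group of all classes $[\tau]$.

\begin{lemma}\label{lem:slant}
Let $\tau$ be a cyclically ordered $2$-chain with $z(\beta_j)_{b_j}=z(\beta_{j+1})_{a_{j+1}}$ for all $j$. Let $B$ be the nodal curve glued from the $C_j$, with its loop $\gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a class $c\in H^4(Y\times B)$ of Hodge type $(2,2)$ which restricts to $\cl(z(\beta_j))$ over each $C_j$, and whose slant product with $\gamma$ is the image of $\pm[\tau]$ in $H^3(Y)$.
\item If $\beta_j=[\cO_{Z_j}]$ for a polygon in $\Hilb_{\le2}(X)$, with glued subscheme $Z\subset X\times B$, then $\partial\tau=0$ and $v(\cO_Z,\gamma)=\pm[\tau]$ in $H^3_{\cs}(X)$.
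\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed subset $T\subset X\times B$, proper over $B$ with fibres of dimension at most $2$, containing all the supports. Let $T_j$ be its preimage over $C_j$. At a node $p$ we have $H^3_{T_p}(Y)=0$. So Mayer--Vietoris gives an exact sequence
\[
0\to H^4_T(Y\times B)\to\bigoplus_jH^4_{T_j}(Y\times C_j)\to\bigoplus_{p}H^4_{T_p}(Y)\,.
\]
The last two groups are free on the components of codimension two, and are pure of type $(2,2)$. The cycle classes therefore glue to a unique $c\in H^4_T(Y\times B)$, and it has type $(2,2)$.

Let $T_\gamma\subset X\times S^1$ be the preimage of $T$. The class $\gamma^*c$ is dual to a class in $H_5(T_\gamma)$ which restricts on each edge to the relative class constructed above. Its image in $H_5(X)$ is therefore $[\tau]$. Under Poincar\'e duality, projection to $X$ corresponds to integration over $S^1$. This proves (i), already in $H^3_{\cs}(X)$.

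In (ii), $c_2(\cO_Z)$ refines to a class in $H^4_T(Y\times B)$. Over $C_j$ it equals $-\cl(z(\beta_j))$, as it does for any sheaf supported in codimension two. So it equals $-c$.
\end{proof}

By Lemmas \ref{lem:polygon} and \ref{lem:slant}, $\Cyl(X)$ is generated by the classes $[\tau]$ of polygons in $\Hilb_{\le2}(X)$. These have $d(\tau)=0$. The next proposition is the converse.

\subsection{Lifting a chain to the Hilbert scheme}

\begin{proposition}\label{prop:lift}
If $\tau$ is a closed $2$-chain with $d(\tau)=0$, then $[\tau]$ is swept out by a polygon in $\Hilb_{\le2}(X)$.
\end{proposition}

\begin{proof}
For $-1\le k\le2$, define a \emph{$k$-polygon} to be a cyclically ordered list of edges $(C_j,Z_j,\gamma_j)$ in $\Hilb_{\le2}(X)$ with the following property. At each vertex, the ideal $I$ of $Z_{j,b_j}$ and the ideal $I'$ of $Z_{j+1,a_{j+1}}$ agree outside a closed subset of dimension at most $k$. Thus a $(-1)$-polygon is a polygon. For $k\ge0$ put
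\[
e_j=[I'/(I\cap I')]-[I/(I\cap I')]\in G_k\,,
\]
and call $\varepsilon_j=z(e_j)\in\cZ_k$ the \emph{gap} at the vertex. The image of $e_j$ in $G_2$ is $[\cO_X/I]-[\cO_X/I']$. Hence $\sum e_j$ maps to the boundary of the $2$-chain $(C_j,[\cO_{Z_j}],\gamma_j)_j$. We shall lower $k$ one step at a time.

1. \emph{Adding a cycle to an edge.} Let $W\in\cZ_k(C_j)$ be a subvariety with generic point $\eta$. The stalk of $I_{Z_j}$ at $\eta$ is non-zero and finitely generated, so it surjects onto $\C(W)$. Let $I_{Z'_j}$ be the kernel of the resulting map from $I_{Z_j}$ to the constant sheaf $\C(W)$ on $W$. Then $I_{Z_j}/I_{Z'_j}$ is torsion-free of rank one on $W$, so it is flat over $C_j$. Hence $Z'_j$ is flat as well.

Replacing $Z_j$ by $Z'_j$ gives a $k$-polygon in which $\varepsilon_j$ has changed by $W_{b_j}$ and $\varepsilon_{j-1}$ by $-W_{a_j}$. By repetition, the same can be done for any effective $W\in\cZ_k(C_j)$.

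2. \emph{Bridging a vertex with zero gap.} This step adapts the usual argument for the connectedness of punctual Hilbert schemes. Let $I,I'$ be the ideals at a vertex with zero gap, and put $J=I\cap I'$ and $M=I+I'$. Let $\eta_1,\dots,\eta_r$ be the generic points of the $k$-dimensional components of the support of $M/J$. At each of them, $I/J$ and $I'/J$ have the same length. Let $\ell(I,I')$ be the sum of these lengths. If it is zero, then $I$ and $I'$ agree outside a closed subset of dimension less than $k$.

Otherwise, say that the length at $\eta=\eta_1$ is positive. Choose an ideal $K$ with $J_\eta\subset K\subset I_\eta$ such that $I_\eta/K$ has length one, generated by $m$. Choose $m'\in I'_\eta$ generating a submodule of length one in $I'_\eta/J_\eta$. Modulo $K$, the elements $m,m'$ are killed by the maximal ideal. They are linearly independent over the residue field, because $m'\notin I_\eta$. Put
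\[
\cI_1=K[t]+\big((1-t)m+tm'\big)\,,\qquad \cI_i=I_{\eta_i}[t]\quad(i>1)\,.
\]
Each $M_{\eta_i}[t]/\cI_i$ is torsion-free over $\C[t]$. Let $\cI\subset\cO_{X\times\A^1}$ be the kernel of the map from $M[t]$ to the sum of the direct images of these modules. Then $J[t]\subset\cI\subset M[t]$, the localization of $\cI$ at $\eta_i$ is $\cI_i$, and $\cO_{X\times\A^1}/\cI$ is torsion-free over $\C[t]$. So $\cI$ defines an edge from $t=0$ to $t=1$. Its $2$-cycle is constant, since it is supported in $V(J)\times\A^1$.

The ideal $\cI|_{t=0}$ agrees with $I$ outside a closed subset of dimension less than $k$. The ideals $\cI|_{t=1}$ and $I'$ have zero gap, and $\ell(\cI|_{t=1},I')<\ell(I,I')$. By induction on $\ell$, a $k$-polygon with all gaps zero becomes a $(k-1)$-polygon after inserting edges with constant $2$-cycles.

3. \emph{Lowering $k$.} Suppose that a $k$-polygon satisfies
\begin{equation}\label{eq:gaps}
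\sum_j\varepsilon_j+z(\partial\rho)=0\quad\text{for some $k$-chain }\rho\,.
\end{equation}
Splitting the triples of $\rho$ and reversing paths, we may assume that its cycles are effective. For each triple $(C,\beta,\gamma)$ of $\rho$, insert a constant edge over $(C,\gamma)$, equal to the endpoint of the preceding edge, and add $z(\beta)$ to it by step 1. The gaps now sum to zero.

Next choose effective cycles $W_j\in\cZ_k$ with $W_{j+1}=W_j+\varepsilon_j$ for all $j$, which is possible by taking $W_1$ large. Add the constant cycle $W_j$ to the $j$-th edge. All gaps are then zero, and step 2 produces a $(k-1)$-polygon.

4. Apply step 3 with $k=2$ and $\rho=\tau$ to the constant polygon at the empty subscheme. We obtain a $1$-polygon. Its $2$-chain $\tau'$ has the same cycles as $\tau$, up to splitting, reversal and constant cycles. Hence $[\tau']=[\tau]$, and $d(\tau')=d(\tau)=0$ by Lemma \ref{lem:defect}. Since $\sum e_j\in G_1$ maps to $\partial\tau'$, this says exactly that \eqref{eq:gaps} holds with $k=1$.

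Step 3 now gives a $0$-polygon. The Euler characteristic of the structure sheaf is constant along each edge, so the sum of its gaps has degree zero. Any two points of $X$ are joined by edges, so \eqref{eq:gaps} holds with $k=0$. A third application of step 3 gives a polygon. The last two applications keep the $2$-cycles of the old edges and insert only edges with constant $2$-cycles. The class swept out is therefore still $[\tau]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cycles}}

Part (i) follows from Proposition \ref{prop:lift}, the paragraph before it and Lemma \ref{lem:defect}.

For (ii) we may assume that $V$ is connected. Slant product with $c_1$ of a Poincar\'e bundle is an isomorphism $H_1(\Pic^0V)\to H^1(V)=H_5(V)$. By the Lefschetz theorem, there is a smooth connected affine curve $C\to\Pic^0V$ which is surjective on $H_1$. Let $Z$ be the horizontal part of the divisor of a rational section of the Poincar\'e bundle on $V\times C$. Then every class in $H_5(V)$ is swept out by $Z$ along a loop in $C$. Choose $\beta\in G_2(C)$ with $z(\beta)=(f\times\mathrm{id})_*Z$, and cut the loop into two paths. The resulting chain has zero boundary, hence zero defect, and it sweeps out the image of the given class. Now apply (i).

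For (iii), the images in $X$ of the cycles of a chain lie in a closed subset of dimension at most $3$. Hence $L(X)\subset N^1H^3(X)$.

Conversely, let $v\in H_5(D)$ for a reduced divisor $D\subset X$. Choose a resolution $f:V\to D$ which is an isomorphism outside a closed subset $S\subset D$ of dimension at most $2$, and put $S'=f^{-1}(S)$. Then
\[
H_5(D)\subset H_5(D,S)\cong H_5(V,S')\,.
\]
The boundary of $v$ in $H_4(S')$ is a divisor which is homologically trivial on $V$, hence algebraically trivial. So it is the boundary of a chain of divisors on $V$. Enlarge $S$ so that $S'$ contains the end fibres of this chain. The relative class swept out by the chain differs from $v$ by an element of $H_5(V)$. By the proof of (ii), we can append triples to remove this difference.

Now push the chain forward to $X$. Its boundary cycle is the boundary of $v$ in $H_4(S)$, which is zero. So it is closed, and it sweeps out the image of $v$. \qed

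\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{From complexes to surfaces}

We use Deligne's mixed Hodge structures, and the fact that $c_2$ of a perfect complex on a quasi-projective variety has type $(2,2)$ \cite[\S9.1]{Del}.

\begin{lemma}\label{lem:weights}
Let $B$ be a nodal curve glued from smooth affine curves $C_j$, and let $c\in H^4(Y\times B,\Q)$ have type $(2,2)$. Suppose that $c$ vanishes over every non-rational $C_j$. Then its K\"unneth component in $H^3(Y,\Q)\otimes H^1(B,\Q)$ is zero.
\end{lemma}

\begin{proof}
The component is a morphism of mixed Hodge structures
\[
H^3(Y,\Q)^\vee(-2)\longrightarrow H^1(B,\Q)\,,
\]
whose source is pure of weight $1$. Its composite with restriction to each $C_j$ vanishes. For rational $C_j$, this is because $H^1(C_j,\Q)$ has weight $2$. The kernel of $H^1(B,\Q)\to\bigoplus H^1(C_j,\Q)$ is a quotient of $H^0$ of the set of nodes, so it has weight $0$. Hence the morphism is zero.
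\end{proof}

\begin{proposition}\label{prop:reduce}
For every polygon $(E,\gamma)$ in $\cM_X$ there is $v'\in\Cyl(X)$ such that $v(E,\gamma)$ and $v'$ have the same image in $H^3(Y,\Q)$, and $q(v(E,\gamma))=q(v')$.
\end{proposition}

\begin{proof}
1. We first remove the rank and the determinant. Let $\alpha$ lie in $G_4(C)$ or in $G_4$. If $X$ is projective, put
\[
\lambda(\alpha)=[\det\alpha]+(\operatorname{rk}\alpha-1)[\cO]\,.
\]
Otherwise $G_4(C)=G_3(C)$ and $G_4=G_3$. In this case write the divisor $D=z(\alpha)$ as $D^+-D^-$, with $D^\pm$ effective elements of $\cZ_3(C)$ or $\cZ_3$, and put
\[
\lambda(\alpha)=[\cO_{D^+}(D)]-[\cO_{D^-}]\,.
\]
Adding an effective divisor $R$ to both $D^\pm$ adds $[\cO_R(-D^-)]$ to both terms, so this is well defined.

In both cases $\lambda(\alpha)_p=\lambda(\alpha_p)$. On $Y\times C$, the class $\lambda(\alpha)$ differs from $[\det\alpha]$ by a multiple of $[\cO]$. Hence $\alpha-\lambda(\alpha)$ has $c_1=0$ and $c_2=c_2(\alpha)$.

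Moreover, $\alpha-\lambda(\alpha)$ is an integer combination in $G_4(C)$ of classes $[\cO_W]$ with $W$ of codimension at least two. In the non-projective case this holds because its divisor is zero. In the projective case it holds because its rank is zero and its determinant is trivial \cite[Example 15.3.6]{Ful}.

Discard the $W$ lying in fibres. They have zero restriction to every point of $C$, and zero cohomology class because $C$ is affine. What remains is a class $\beta\in G_2(C)$ with
\begin{equation}\label{eq:beta}
\beta_p\longmapsto\alpha_p-\lambda(\alpha_p)\in G_4\,,\qquad \cl(z(\beta))=-c_2(\alpha)\in H^4(Y\times C,\Q)\,.
\end{equation}

2. Apply this to the class of $E$ on each edge, obtaining $\beta_j\in G_2(C_j)$. By \eqref{eq:beta}, the difference $\beta_{j+1,a_{j+1}}-\beta_{j,b_j}$ maps to zero in $G_4$. By Lemma \ref{lem:kernel}, it is the boundary of a rational $2$-chain. Insert the triples of this chain at the vertex, adding constant classes to them so that consecutive values match. We obtain a cyclically ordered $2$-chain $\tau$ whose values in $G_2$ agree at every vertex. Thus $\partial\tau=0$, and $[\tau]\in\Cyl(X)$ by Proposition \ref{prop:lift}.

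Extend $E$ by constant families over the inserted curves. This does not change $v(E,\gamma)$. Let $B$ be the new nodal curve and $c\in H^4(Y\times B)$ the class of Lemma \ref{lem:slant}. By \eqref{eq:beta}, the class $c_2(E)+c$ vanishes rationally over each original curve, and the inserted curves are rational. Lemma \ref{lem:weights} shows that $v(E,\gamma)$ has the same image in $H^3(Y,\Q)$ as $v'=\pm[\tau]$, for the appropriate sign.

3. By Proposition \ref{prop:monodromy}, $\Sq^2$ of the reduction of $v(E,\gamma)$ has an integral lift. The same holds for $v'$, because $v'$ comes from a loop in the Hilbert scheme. Lemma \ref{lem:q}(ii) therefore applies to $v(E,\gamma)-v'$, and additivity of $q$ finishes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:pairs} shows that (i) implies (iii) and the statement about pairs. By Lemma \ref{lem:pairs} and Proposition \ref{prop:monodromy}, the monodromy of $O^0$ on $\Hilb_{\le2}(X)$ is the composite of $q$ with the cylinder homomorphism. So (iii) and (iv) are equivalent.

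If (iv) holds, then $O^\omega$ has trivial monodromy around every polygon, by Propositions \ref{prop:monodromy} and \ref{prop:reduce}. Lemma \ref{lem:polygon} gives (i).

Clearly (i) implies (ii). If (i) fails, there is a polygon $E$ with non-trivial monodromy. For any point $F$ of $\cM_X$, the family $E\oplus E_0[1]\oplus F$ has the same monodromy, by Proposition \ref{prop:monodromy}. It lies in the component of $F$, because the cones of $t\cdot\mathrm{id}_{E_0}$ connect $E_0\oplus E_0[1]$ to $0$. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorems \ref{thm:main} and \ref{thm:cycles}.

For (b), let $E$ be a polygon with nodal curve $B$. Slant product with $c_2(E)$ is a morphism of mixed Hodge structures $H^1(B,\Q)^\vee(-2)\to H^3(Y,\Q)$. Its image has type $\{(2,1),(1,2)\}$ and consists of classes coming from $H^3_{\cs}(X,\Q)$. By hypothesis this image restricts to zero on $X$. Thus $q(v(E,\gamma))=0$ by Lemma \ref{lem:q}(ii) and Proposition \ref{prop:monodromy}, and Lemma \ref{lem:polygon} applies.

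For (c), let $D$ be the divisor and $S$ the union of the remaining surfaces. The cycles of every $2$-chain map into $D\cup S$. Since $H_5(D\cup S,D)=0$, every class in $L(X)$ comes from $H_5(D)$. Now use Lemma \ref{lem:q}(iii) and Theorem \ref{thm:main}.
\end{proof}

\section{A family in which orientability jumps}\label{sec:family}

In this section we prove Theorem \ref{thm:family}.

\subsection{Construction}

Let $A=(\C/\Z[i])^2$, with coordinates $\zeta_j=u_j+iu'_j$, and let $\sigma$ exchange the factors. The quotient $S=A/\sigma$ is a $\PP^1$-bundle over an elliptic curve, and $\pi:A\to S$ is a double cover branched along a smooth curve. Consider the integral classes
\[
a=du_1\,,\qquad n=\operatorname{Re}(d\zeta_1\wedge d\bar\zeta_2)=du_1\wedge du_2+du'_1\wedge du'_2\,.
\]
The class $n$ has type $(1,1)$, and
\begin{equation}\label{eq:n}
\sigma^*n=-n\,,\qquad\int_An^2=-2\,,\qquad\int_Aa\cup\sigma^*a\cup n=-1\,.
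\end{equation}

Choose a line bundle $N$ on $A$ with $c_1(N)=n$. Then $\pi^*c_1(\Nm N)=n+\sigma^*n=0$. Since $H^2(S)$ is torsion-free, $\Nm N$ lies in $\Pic^0S$. The map $\Nm\circ\pi^*$ is multiplication by $2$ on $\Pic^0S$, so it is surjective. After twisting $N$, we may therefore assume $\Nm N\cong\cO_S$.

The rank two bundle $\cV=\pi_*N$ then carries the norm form $Q:\cV\to\cO_S$. Analytically locally, $Q=x^2-by^2$, where $b$ is a unit or a coordinate defining the branch curve. The form $\pi^*Q$ is the product of the two surjective evaluation maps
\begin{equation}\label{eq:ev}
\pi^*\cV\to N\,,\qquad\pi^*\cV\to\sigma^*N\,.
\end{equation}
Away from the diagonal, they identify $\pi^*\cV$ with $N\oplus\sigma^*N$.

We have $\det\cV\cong\Nm N\otimes\det\pi_*\cO_A$, and $\det\pi_*\cO_A$ is the anti-invariant part of $\pi_*\cO_A$. Multiplication by $d\zeta_1\wedge d\zeta_2$ identifies this with the invariant part of $\pi_*K_A$. Hence $\det\cV\cong K_S$.

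Write $(\xi,w)$ for a point of $\Tot(\cV\oplus\cO_S)$. Let $T$ be the blow-up of this total space along its zero section. The exceptional divisor is the bundle of lines $P=\PP(\cV\oplus\cO_S)$. For $s\in\A^1$, define $X_s\subset T$ to be the strict transform of the hypersurface
\begin{equation}\label{eq:Xs}
Q(\xi)=w^2(w+s)\,,
\end{equation}
and put $D_s=X_s\cap P=\{Q(\xi)=sw^2\}$.

\begin{lemma}\label{lem:smooth}
The $X_s$ form a smooth family $\mathcal X\to\A^1$ of Calabi--Yau 4-folds satisfying Theorem \ref{thm:family}\textup{(i)}. The proper divisor $D_s$ is smooth for $s\ne0$.
\end{lemma}

\begin{proof}
In the chart $\xi=w\xi'$, the equation becomes $Q(\xi')=w+s$. This defines an open subset $U_s\cong\Tot(\cV)$ of $X_s$. In it, $D_s$ is $\{Q(\xi')=s\}$, which is smooth for $s\neq0$.

The remaining points of $X_s$ lie in the charts $x=yx'$, $w=yw'$, on the locus $w'=0$. There the equation is
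\[
x'^2-b=w'^2(yw'+s)\,,
\]
and its differential at such a point is $2x'\,dx'-db\ne0$. So $X_s$ and $D_s=\{y=0\}$ are smooth there. It follows that $\mathcal X\to\A^1$ is smooth. The complement of $U_s$ has dimension $3$, so $X_s$ is connected.

Since $\det\cV\cong K_S$, we have $K_T\cong\cO_T(2P)$. Also $\cO_T(X_s)\cong\cO_T(-2P)$. By adjunction, $K_{X_s}$ is trivial.

The group $\C^*$ acts on $\mathcal X$ by $(\xi,w,s)\mapsto(t^3\xi,t^2w,t^2s)$. Choose a Hermitian metric on $\cV$ and put $r=\|\xi\|^4+|w|^6$. This function is homogeneous of weight $12$, and $(s,r):\mathcal X\to\C\times\mathbb R$ is proper. By homogeneity, $r|_{X_0}$ has no critical point at level $1$. By properness, the same holds for $r|_{X_s}$ when $s$ lies in a small disc around $0$. By scaling, $r|_{X_s}$ then has no critical point with $r\ge1$ for such $s$.

Vector fields on the disc thus lift to vector fields on $\mathcal X$ which preserve $r$ on $\{r\ge1\}$. Their flows trivialize $\mathcal X$ over the disc. Scaling gives the same over arbitrarily large discs, so $\mathcal X\to\C$ is a fibre bundle, and hence trivial. In particular, the restrictions $H^*(\mathcal X)\to H^*(X_s)$ are isomorphisms of mixed Hodge structures.
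\end{proof}

\subsection{The general fibre}

\begin{proposition}\label{prop:general}
For $s\ne0$, the only proper irreducible surface in $X_s$ not contained in $D_s$ is $\{\xi=0,\ w=-s\}$. Consequently, $\cM_{X_s}$ is orientable.
\end{proposition}

\begin{proof}
Such a surface maps birationally onto a proper surface in $\Tot(\cV\oplus\cO_S)$, which is finite and surjective over $S$. Pull it back to $A$ and normalize a component. This gives a finite surjection $g:F\to A$ from a normal projective surface. By \eqref{eq:ev}, the coordinate $\xi$ gives sections of $g^*N$ and $g^*\sigma^*N$.

Let $h$ be a $\sigma$-invariant ample class on $A$. By \eqref{eq:n}, both line bundles have degree zero with respect to $g^*h$, and both have non-zero self-intersection. A non-zero section of a line bundle of degree zero trivializes it, so both sections vanish. Hence $\xi=0$ on our surface, and \eqref{eq:Xs} forces $w=-s$. The last statement is Corollary \ref{cor}(c).
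\end{proof}

\subsection{The special fibre}

Let $M$ be the kernel of $\pi^*\cV\to N$. It is an isotropic line subbundle, so there is a natural morphism
\[
f:V=\PP(M\oplus\cO_A)\longrightarrow D_0\subset X_0\,.
\]
Pull $a$ back to $V$ and put $v=f_*a\in H^3_{\cs}(X_0)$.

\begin{proposition}\label{prop:special}
We have $q(v)=1$. Consequently, $\cM_{X_0}$ is not orientable.
\end{proposition}

\begin{proof}
The bundle $V\to A$ has the disjoint sections $A_0=\PP(\cO_A)$ and $A_\infty=\PP(M)$, and $K_V=-A_0-A_\infty$. The line bundle $f^*\cO(D_0)$ is the tautological bundle $\cO_V(-1)\cong\cO_V(-A_\infty)$. Thus $K_V=f^*[D_0]-[A_0]$.

The classes $\Sq^1\bar a$ and $\Sq^2\bar a$ vanish, and $X_0$ is spin. The Riemann--Roch formula for Steenrod squares \cite{AH} therefore shows that $\Sq^2\bar v$ is the reduction of $f_*(a\cup K_V)$. By the projection formula,
\begin{equation}\label{eq:qv}
q(v)\equiv\int_{X_0}v\cup v\cup[D_0]+\int_{A_0}f^*v\cup a\pmod2\,.
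\end{equation}
The first integral is zero, because $v\cup v$ is torsion.

For the second, restrict to $U_0\cong\Tot(\cV)$. Its preimage under $f$ is $\Tot(M)$, with zero section $A_0$. There $f$ is the composite
\[
\Tot(M)\subset\Tot(\pi^*\cV)\longrightarrow\Tot(\cV)\,.
\]
The first map is the inclusion of the zero divisor of a section of the pullback of $N$. Hence $v|_{U_0}=\pi_*(a\cup n)$ in $H^3(U_0)=H^3(S)$. It follows that
\[
f^*v|_{A_0}=\pi^*\pi_*(a\cup n)=a\cup n-\sigma^*a\cup n\,.
\]
By \eqref{eq:n}, the second integral in \eqref{eq:qv} is $\pm1$, so $q(v)=1$.

By Theorem \ref{thm:cycles}(ii), $v$ lies in $\Cyl(X_0)$. Theorem \ref{thm:main} shows that $\cM_{X_0}$ is not orientable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Part (i) is Lemma \ref{lem:smooth}. Proposition \ref{prop:special} shows that $X_0$ violates Assumption \ref{ass}. That assumption is topological, so (i) gives (ii). Part (iii) is Propositions \ref{prop:general} and \ref{prop:special}.
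\end{proof}

\end{document}
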